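\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cuts}[1]{\langle #1\rangle}

\title{Exact large-scale decision-making: one triad per participant\\ is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large group can reach a decision through a sequence of three-person interactions, or triads. Goel and Lee showed that when the opinions of $n$ participants form a median graph, $O(n\log^2 n)$ triads approximate the generalized median within a factor $1+O(\sqrt{\log n/n})$. We show that $n+o(n)$ triads find the generalized median \emph{exactly}, with failure probability at most $\exp(-n^{1/10})$ and with no knowledge of the graph. The leading constant is optimal: even on a line, a process that uses $(1-\gamma)n$ triads fails with at least inverse polynomial probability. If every seat in a triad must be backed by a token, as in the process of Goel and Lee, then $O(n)$ rounds give the exact median with two tokens per participant. With one token they give a $1+O(1/n)$ approximation, which is best possible. Our positive results also hold for strategic agents, in a subgame perfect Nash equilibrium.
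\end{abstract}

\section{Introduction}

People deliberate well in small groups and poorly in large ones. A large community can still deliberate if it holds many small meetings and lets the outcomes of early meetings determine who attends later ones. Such a scheme has two costs: the number of meetings, and the loss in quality from never bringing everyone together.

Goel and Lee~\cite{GL16} gave a model in which both costs can be measured. Opinions are the nodes of a median graph, and the target is the generalized median $x^*$, which minimizes the total distance $D(\cdot)$ to the participants. They proved that meetings of two cannot come close to this target under natural axioms, while meetings of three can. Their main theorem states that, for $c\ge2$ and with probability at least $1-n^{1-c}\log n$, a random sequence of triads stops at a time $T$ and a decision $\hat x$ with
\[
T=O(cn\log^2n)\qquad\text{and}\qquad D(\hat x)\le\Big(1+O\big(\sqrt{c\log n/n}\big)\Big)D(x^*).
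\]

This paper determines how far both bounds can be improved. Their model allows each triad to be chosen in light of all earlier decisions, but their process simply draws three tokens at random. By using the earlier decisions, we obtain the following.

\begin{itemize}
\item A process with $n+o(n)$ triads finds the exact generalized median on every median graph, except with probability $\exp(-n^{1/10})$ (Theorem~\ref{thm:main}).
\item Any process whose failure probability is superpolynomially small needs $(1-o(1))n$ triads, even on a line (Theorem~\ref{thm:line}). Allowing a constant failure probability below $1/2$ saves at most a constant factor (Theorem~\ref{thm:star}).
\item Under the token rules of Goel and Lee, changing only which tokens are drawn, $5n+o(n)$ rounds give a $1+O(1/n)$ approximation. An error of order $1/n$ is unavoidable with one token per participant, and a second token removes it (Theorem~\ref{thm:tokens}).
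\item These guarantees are attained in a subgame perfect Nash equilibrium of the majority rule game (Theorem~\ref{thm:strategic}).
\end{itemize}

The positive results rest on a structural fact. Each cut of a median graph can be viewed as a yes/no issue, and the generalized median sides with the majority on each. A small sample settles all issues except those that are nearly tied. We show that two participants $a$ and $b$ disagree on \emph{every} nearly tied issue, and that they can be found with $o(n)$ triads. In a triad with $a$ and $b$, the third member casts the deciding vote on all of these issues at once. One meeting per participant therefore collects all the information that is needed.

\section{Model}

\subsection{Participant opinions and median graphs}

We use the setting of~\cite{GL16}. Participants $1,\dots,n$ hold opinions $x_1,\dots,x_n$, which are nodes of a graph $G=(V,E)$ with shortest path distance $d$. Every node is the opinion of at least one participant, so $|V|\le n$. The graph is a \emph{median graph}: for any $x,y,z$, exactly one node $m(x,y,z)$ lies on a shortest path between each two of them.

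For an edge $uv$, the set of nodes closer to $u$ than to $v$ is a \emph{halfspace} (a win set in~\cite{GL16}). Its complement is also a halfspace, and the two are the \emph{sides} of a \emph{cut}. Two halfspaces $H,H'$, or their cuts, \emph{cross} if the four sets $H\cap H'$, $H\setminus H'$, $H'\setminus H$ and $V\setminus(H\cup H')$ are nonempty. Throughout, $\ell=\lfloor\log_2n\rfloor$ and $[i]=\{1,\dots,i\}$.

\subsection{The generalized median}

Let $D(x)=\sum_{i=1}^n d(x,x_i)$. A \emph{generalized median} $x^*$ is a node that minimizes $D$. A decision $\hat x$ is \emph{exact} if $D(\hat x)=D(x^*)$.

\subsection{Large-scale decision-making via triads}

The triads are chosen by an organizer who sees nodes only as names. She knows the list $x_1,\dots,x_n$ and can tell when two names are equal, but she does not know $E$.

\begin{definition}
In each round of a \emph{triadic process}, the organizer picks three distinct nodes $x,y,z$, as a possibly random function of the past triads and their decisions. Participants holding these opinions meet and decide on $m(x,y,z)$. After some number $T$ of rounds, the organizer announces a node $\hat x$.
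\end{definition}

Since $m(x,x,y)=x$, a median with a repeated argument needs no meeting. The next model is more restrictive.

\begin{definition}
In a \emph{token process}, each participant begins with $k$ tokens located at his opinion. In each round the organizer picks three tokens, with repetition allowed, and they all move to the median of their locations. The process ends when all tokens are at one node $\hat x$. Every round counts towards $T$.
\end{definition}

The process analyzed in~\cite{GL16} is the token process with $k=1$ in which the three tokens are drawn independently and uniformly.

\section{Outline}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:upper} defines our process, proves the main theorem, and treats token processes. Section~\ref{sec:strategic} considers strategic agents, and Section~\ref{sec:discussion} lists what remains open. The supporting lemmas are proved in the appendices.

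\section{Related Work}\label{sec:related}

Goel and Lee first studied triadic decision-making on a line~\cite{GL12} and then on median graphs~\cite{GL16}. We take from them the model, the majority rule game, and the practice of arguing one cut at a time. To our knowledge, no process with $O(n)$ triads was known to find the exact generalized median on all median graphs.

Later work on small groups has concentrated on approximation. Fain, Goel, Munagala and Sakshuwong~\cite{FGMS17} let random pairs bargain against the previous outcome. On median graphs each step then computes a median of three, and the expected approximation factor tends to at most $1.208$. Their protocol is very short and allows nodes that are nobody's opinion. Tu and Goel~\cite{TG26} study an anchored variant. Goel, Goyal and Munagala~\cite{GGM25} and Munagala, Ye and Zhang~\cite{MYZ25} bound the distortion of small group deliberation in general metric spaces.

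The description of generalized medians by majorities on cuts is classical~\cite{BB84}. B\'en\'eteau, Chalopin, Chepoi and Vax\`es~\cite{BCCV19} compute them in linear time when the graph is given, which it is not in our setting.

Our process borrows three known ideas. Bracketing the median with two pivots taken from a sample is the method of Floyd and Rivest~\cite{FR75} for linear orders. We show that two pivots suffice in any median graph. The count in Lemma~\ref{lem:survey} is Lomonosov's argument for cross-free families; see~\cite{KPT17}. The last phase uses Batcher's theorem~\cite{Bat68} that $M$ inputs can be sorted by a fixed network of $O(M\log^2M)$ comparators.

On a line, the decision of a triad is a betweenness constraint, as studied for example in~\cite{CS98}. Our lower bound starts from the elementary step of replacing such a constraint by a linear equation.

\section{$(1-\gamma)n$ triads cannot reliably find the generalized median}\label{sec:lower}

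The following bound holds even if the organizer is told that the graph is a path.

\begin{theorem}\label{thm:line}
For every $\gamma\in(0,1)$ there is a constant $C$ such that the following holds for all sufficiently large odd $n$. If the participants are placed on a path with $n$ nodes in uniformly random order, then every triadic process satisfies
\[
\Pr\big[\hat x=x^*\text{ and }T\le(1-\gamma)n\big]\le1-n^{-C}.
\]
\end{theorem}

\begin{proof}
The idea is that $(1-\gamma)n$ triads leave $\gamma n$ degrees of freedom, which let us change the median by relocating a bounded number of participants. It will follow that every ordering is close to one on which the process fails, or to a very atypical one.

We may fix the organizer's random choices. We may also make her stop within $(1-\gamma)n$ rounds, guessing if she has not finished. An ordering gives the participants positions $X_v\in\{1/n,2/n,\dots,1\}$, and $x^*$ is its middle participant. Put
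\[
\Delta=\lceil30/\gamma\rceil,\qquad \eta=\tfrac14\cdot48^{-20/\gamma},\qquad q=\lfloor\gamma n/10\rfloor .
\]
Given a list of triads, call $v$ \emph{crowded} if he shares a triad with some $w\ne v$ such that $|X_v-X_w|<\eta$. Call an ordering \emph{bad} if the process fails on it, or if the triads of its run make more than $\gamma n/10$ participants crowded. The second event has probability at most $2^{-n}$ (Lemma~\ref{lem:crowded}).

A \emph{move} removes one participant from an ordering and reinserts him anywhere. Consider a list of at most $(1-\gamma)n$ triads in which the middle participant appears at most $q$ times and at most $\gamma n/10$ participants are crowded. Lemma~\ref{lem:shift} gives a new ordering, at most $C_0=C_0(\gamma)$ moves away, in which these triads make the same decisions. Its middle participant is different and appears at most $\Delta$ times in the list.

Starting from any ordering $\rho_0$ and $t_0=0$, we construct orderings $\rho_j$ and times $t_j$. The invariant is that the middle participant $o_j$ of $\rho_j$ sits in at most $\Delta$ of the first $t_j$ triads of the run on $\rho_j$. If $\rho_j$ is bad, we stop. Otherwise there are two cases.

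\emph{Case 1: $o_j$ sits in at most $q$ triads of the whole run.} Apply Lemma~\ref{lem:shift} to the whole run. On the new ordering the process behaves identically and announces $o_j$, who is no longer in the middle. The new ordering is bad, and we stop.

\emph{Case 2: $o_j$ sits in more than $q$ triads.} Let $t_{j+1}$ be the time of the $q$th of them. Apply Lemma~\ref{lem:shift} to the first $t_{j+1}$ triads to obtain $\rho_{j+1}$. The run on $\rho_{j+1}$ begins with these same triads, so the invariant holds. Moreover $t_{j+1}-t_j\ge q-\Delta\ge\gamma n/20$ for large $n$.

Case 2 occurs at most $20/\gamma$ times. Hence every ordering is within $C_1=C_0\lceil20/\gamma+1\rceil$ moves of a bad one. At most $n^{2C_1}$ orderings are within $C_1$ moves of a given ordering, so a fraction at least $n^{-2C_1}$ of all orderings is bad. The process therefore fails with probability at least $n^{-2C_1}-2^{-n}\ge n^{-2C_1-1}$.
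\end{proof}

A linear bound persists when errors are common. For odd $n\ge5$, the \emph{double star} has two adjacent centers: a major center with $(n-1)/2$ leaves and a minor center with $(n-3)/2$ leaves. The major center is its only generalized median. In the \emph{random double star}, the participants are assigned to the nodes by a uniformly random bijection.

\begin{theorem}\label{thm:star}
On the random double star, a triadic process with $T\le t$ fails to be exact with probability at least $\frac12-\frac{3t}{n-1}$.
\end{theorem}

\begin{proof}
Fix the organizer's random choices, and let $y$ be a uniformly random leaf of the major center. Reattaching $y$ to the other center is a measure-preserving involution on pairs (instance, $y$), and it changes the generalized median. With probability at least $1-6t/(n-1)$, the leaf $y$ sits in no triad. Then the runs on the two paired instances coincide, and at least one of them fails.
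\end{proof}

\section{$n+o(n)$ triads find the exact generalized median}\label{sec:upper}

\subsection{Decision-making with two pivots}

Set
\[
s=\lceil n^{3/10}\rceil,\qquad\delta=n^{-1/10},\qquad N=9\ell^4\delta n,
\]
and take $n$ large enough that $16\ell\delta<1$. Let $y_1,\dots,y_s$ be the opinions of $s$ participants drawn independently and uniformly. The \emph{trace} of a set $U\subseteq V$ is $\tr U=\{j\in[s]:y_j\in U\}$.

A halfspace $H$ is \emph{heavy} if $|\tr H|>(\frac12+\delta)s$. It is \emph{contested} if $(\frac12-\delta)s\le|\tr H|\le(\frac12+\delta)s$. Each cut has either one heavy side or two contested sides, and in the second case we call the cut contested.

The \emph{conflict graph} $\Gamma$ has the traces of contested halfspaces as its vertices, with two traces adjacent when they are disjoint. It is bipartite and has $r\le\ell$ components (Lemma~\ref{lem:conflict}). Number the components and color $\Gamma$ properly with the colors $0$ and $1$. The \emph{class} and \emph{color} of a contested halfspace are the component and color of its trace. Complementary traces are adjacent, so the two sides of a contested cut have the same class and opposite colors. Let $\mathcal C_j$ be the set of contested cuts of class $j$, and let $\mathcal C=\bigcup_j\mathcal C_j$.

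For each $\sigma\in\{0,1\}^r$, exactly one node $v_\sigma$ lies in all heavy halfspaces and, for every $j$, in all halfspaces of class $j$ and color $\sigma_j$ (Lemma~\ref{lem:corners}). We call these $2^r$ nodes \emph{corners}. The \emph{pivots} are $a=v_{0\cdots0}$ and $b=v_{1\cdots1}$. Let $e_j$ be the corner whose only $1$ is in place $j$, and let $\bar e_j$ be the corner whose only $0$ is in place $j$.

Write $\cuts x$ for the set of cuts that separate $x$ from $a$. This set determines $x$, and $\cuts{v_\sigma}=\bigcup_{j:\sigma_j=1}\mathcal C_j$. Since the median follows the majority on each cut (Lemma~\ref{lem:basic}),
\begin{equation}\label{eq:project}
\cuts{m(a,b,x)}=\cuts x\cap\mathcal C .
\end{equation}
Define $x\wedge y=m(x,y,a)$ and $x\vee y=m(x,y,b)$. For the same reason,
\begin{equation}\label{eq:lattice}
\cuts{x\wedge y}=\cuts x\cap\cuts y\quad\text{and}\quad\cuts{x\vee y}=\cuts x\cup\cuts y
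\qquad\text{whenever }\cuts x,\cuts y\subseteq\mathcal C .
\end{equation}
The \emph{projection} of participant $i$ is $m(a,b,x_i)$. He is \emph{regular} if his projection is a corner, and \emph{irregular} otherwise.

\begin{definition}\label{def:process}
\emph{Pivot decision-making} consists of three phases.
\begin{itemize}
\item \emph{(Survey)} Draw the sample and learn all traces of halfspaces other than $\emptyset$ and $[s]$ (Lemma~\ref{lem:survey}). Find $a$, $b$ and all $e_j,\bar e_j$ (Lemma~\ref{lem:corners}). If $r=0$, announce $a$.

\item \emph{(Census)} Starting at $a$, visit all corners in Gray code order, changing one bit at a time. To raise bit $j$ replace $v$ by $v\vee e_j$, and to lower it replace $v$ by $v\wedge\bar e_j$. The organizer now knows the name of every $v_\sigma$. For each participant $i$ whose opinion is not a corner, convene $(a,b,x_i)$. A participant whose opinion is a corner has that corner as his projection.

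\item \emph{(Tally)} Let $n_j$ be the number of regular participants whose projection $v_\sigma$ has $\sigma_j=1$. Let $M$ be the number of irregular participants. If $M>N$, announce $a$. Otherwise feed their $M$ projections to Batcher's network for sorting in decreasing order, with comparator $(x,y)\mapsto(x\vee y,\,x\wedge y)$. Call the outputs $z_1,\dots,z_M$, and put $z_h=b$ for $h\le0$ and $z_h=a$ for $h>M$. Announce
\[
\hat x=\bigvee_{j=1}^r\big(e_j\wedge z_{h_j}\big),\qquad\text{where }h_j=\lfloor n/2\rfloor+1-n_j .
\]
\end{itemize}
\end{definition}

\subsection{Scalability theorem for pivot decision-making}

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let the opinions of $n$ participants form any median graph. Then pivot decision-making always satisfies
\[
T\le n+O(n^{9/10}\log^6n),
\]
and with probability at least $1-\exp(-n^{1/10})$ it satisfies
\[
D(\hat x)=D(x^*).
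\]
\end{theorem}

\begin{proof}
We count the triads, then show that the sample is almost always representative, and finally check the decision one cut at a time.

The survey uses $O(s^3\ell^2)$ triads for the traces and $O(s^2\ell^2)$ for each of at most $2\ell+2$ corners. The census uses at most $2^r-1$ triads to visit the corners. Every corner is somebody's opinion, so the projections take at most $n-2^r$ more. The tally uses $O(N\log^2N+r)=O(n^{9/10}\ell^6)$ triads. Adding these gives the bound on $T$.

Let $\mu(U)$ be the fraction of participants whose opinion is in $U$. Call the sample \emph{representative} if
\[
\left|\frac{|\tr(H\cap H')|}{s}-\mu(H\cap H')\right|\le\delta
\]
for all halfspaces $H,H'$, including $H=H'$. By Hoeffding's inequality, a given pair violates this with probability at most $2\exp(-2\delta^2s)$. There are fewer than $2n$ halfspaces (Lemma~\ref{lem:cuts}). So the sample fails to be representative with probability at most $8n^2\exp(-2n^{1/10})\le\exp(-n^{1/10})$.

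Suppose that the sample is representative. Then $M\le N$ by Lemma~\ref{lem:irregular}, so the tally is not abandoned. By Lemma~\ref{lem:cuts}, it is enough to show that on every cut $\hat x$ takes a side with at least $n/2$ participants.

If a cut is not contested, then $\hat x$ is on the same side as $a$, since $\cuts{\hat x}\subseteq\mathcal C$. That side is heavy, so it has more than $n/2$ participants.

Now take $c\in\mathcal C_j$, and let $p$ be the number of irregular participants whom $c$ separates from $a$. By~\eqref{eq:project}, the total number of participants whom $c$ separates from $a$ is $n_j+p$. By~\eqref{eq:lattice}, each comparator acts on the bits $\mathbf 1[c\in\cuts\cdot]$ as an ordinary comparator, so the network sorts these bits. Hence, for every integer $h$, we have $c\in\cuts{z_h}$ if and only if $p\ge h$. Therefore
\[
c\in\cuts{\hat x}\iff p\ge h_j\iff n_j+p>n/2 .
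\]
In either case $\hat x$ is on a side with at least $n/2$ participants.
\end{proof}

\subsection{A restricted variant: seats backed by tokens}

Pivot decision-making calls on the same participants repeatedly, whereas a token process can only seat those who hold a token. This restriction costs a constant factor in the number of rounds. Some change to the uniform draws of~\cite{GL16} is needed to reach a linear bound: when opinions are distinct, all tokens but one must be drawn, which takes $\Omega(n\log n)$ uniform draws in expectation.

\begin{theorem}\label{thm:tokens}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] For each $k\ge2$ there is a token process with $T\le(k+4)n+o(n)$ which, on every median graph, is exact with probability at least $1-\exp(-n^{1/10})$.
\item[(b)] For $k=1$ there is a token process with $T\le5n+o(n)$ which, on every median graph and with the same probability, satisfies $D(\hat x)\le\frac{n+3}{n-3}D(x^*)$.
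\item[(c)] For $k=1$, every token process, however long it runs, has $D(\hat x)\ge(1+\frac1{2n})D(x^*)$ with probability at least $\frac18-o(1)$ on the random double star.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b), three tokens act as couriers and simulate each triad of Definition~\ref{def:process} in four rounds. For (c), the first round loses some participant's opinion for good. The details are in Appendix~\ref{app:tokens}.
\end{proof}

\section{Pivot decision-making succeeds with strategic agents}\label{sec:strategic}

\subsection{Game theoretic formalization}

We use the majority rule game of~\cite{GL16}. A triad keeps a current winner $w$, initially one of its members. At each step a designated member proposes either to replace $w$ by another node or to end. The three vote simultaneously, and the majority prevails. Our argument does not depend on the rule that designates the proposer. Participant $i$ receives utility $-d(x_i,\hat x)$, or $-\infty$ if play never ends.

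The organizer may respond in any fixed way to histories that are consistent with no median graph. In a token process, we treat a round in which two of the three locations coincide as a transfer to that location, made without a debate.

\subsection{Exactness and time results for strategic agents}

The equilibrium proof in~\cite{GL16} couples two runs that draw the same tokens, so it does not apply to an organizer who reacts to decisions. We use a different strategy in the same game. The main difference from truthful bargaining in~\cite{GL16} is that a member refuses to end until the triad has reached its median.

\begin{definition}
Let $m$ be the median of the current triad. Under \emph{patient bargaining}, a member
\begin{itemize}
\item proposes $m$ if $w\ne m$, and proposes to end if $w=m$;
\item votes for the closer of two nodes, breaking ties in favor of $m$ if $m$ is one of them;
\item accepts a proposal to end if and only if $w=m$.
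\end{itemize}
\end{definition}

\begin{theorem}\label{thm:strategic}
For every rule for selecting triads on a median graph, patient bargaining is a subgame perfect Nash equilibrium in which each triad decides on its median. In particular, Theorem~\ref{thm:main} and Theorem~\ref{thm:tokens}(a),(b) hold in this equilibrium.
\end{theorem}

\begin{proof}
The median $m$ lies on a shortest path between any two members, so at most one member strictly prefers a given $w$ to $m$. Thus, if all members are patient, a proposal of $m$ passes. From any point of the debate, the triad then ends at $m$ within three votes.

Suppose that one participant deviates. A proposal to end still needs the vote of a patient member, so each triad ends at its median or never ends. Fix any subgame and any outcome of the organizer's random choices. By induction over the remaining triads, the deviation either leaves all later triads and decisions unchanged or yields utility $-\infty$. It is therefore not profitable.
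\end{proof}

\section{Concluding Discussion}\label{sec:discussion}

On median graphs, splitting a crowd into triads need not cost any accuracy. For superpolynomially small failure probability, the optimal number of triads is $(1+o(1))n$.

Our process is more centralized than that of Goel and Lee, and the two pivots attend most of the meetings. The result is also asymptotic: we did not optimize the lower order terms, and $n$ must be very large before they are small.

Two questions remain open. We do not know whether a process that is \emph{always} exact can use $O(n)$ triads. For a constant failure probability, our bounds determine the number of triads only up to a constant factor.

\appendix

\section{Properties of median graphs}

The first lemma is standard; see~\cite{Mul78} and the appendices of~\cite{GL16}. The second collects well-known consequences.

\begin{lemma}\label{lem:basic}
In a median graph, $d(x,y)$ is the number of cuts that separate $x$ from $y$. A halfspace contains $m(x,y,z)$ if and only if it contains at least two of $x,y,z$.
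\end{lemma}

\begin{lemma}\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item[(i)] $D(x)$ is the sum, over all cuts, of the number of participants on the side opposite to $x$. Hence $x$ is exact if on every cut it takes a side with at least $n/2$ participants.
\item[(ii)] There are at most $n-1$ cuts.
\item[(iii)] A family of pairwise crossing cuts has at most $\ell$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by summing the distance formula over the participants.

For (ii), fix a spanning tree. Every cut separates the ends of some tree edge, and the ends of an edge are separated by exactly one cut.

For (iii), we first note that pairwise intersecting halfspaces $H_1,\dots,H_p$ have a common node. Indeed, for $p\ge3$, induction gives nodes $u_j\in\bigcap_{i\ne j}H_i$ for $j=1,2,3$, and then $m(u_1,u_2,u_3)$ lies in every $H_i$. So if $p$ cuts cross pairwise, each of the $2^p$ choices of sides is taken by some node. Thus $2^p\le|V|\le n$.
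\end{proof}

\section{Lemmas for Theorem~\ref{thm:line}}

We keep the notation from the proof of Theorem~\ref{thm:line}, and $n$ is large in terms of $\gamma$.

\begin{lemma}\label{lem:crowded}
Run a deterministic process with at most $n$ rounds on a uniformly random ordering. The probability that more than $\gamma n/10$ participants are crowded is at most $2^{-n}$.
\end{lemma}

\begin{proof}
On a path a triad decides on one of its members, so the process can produce at most $3^n$ lists of triads. Fix one list and consider the at most $3n$ pairs that share a triad. Call a pair \emph{short} if its positions differ by less than $\eta$. If short pairs cover more than $\gamma n/10$ participants, then they contain a forest with $f=\lceil\gamma n/20\rceil$ edges.

There are at most $2^{3n}$ candidates for this forest, and each has at most $2f\le n/2$ vertices. Fix one, and reveal the positions of its vertices from the roots outwards. Each non-root lands within $\eta$ of its parent with conditional probability at most $2\eta n/(n/2)=4\eta$. A union bound over lists and forests gives $3^n\,2^{3n}(4\eta)^{\gamma n/20}=2^{-n}$.
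\end{proof}

\begin{lemma}\label{lem:shift}
Consider an ordering with middle participant $o$ and a list of at most $(1-\gamma)n$ triads. Suppose that $o$ sits in at most $\gamma n/10$ of them and that at most $\gamma n/10$ participants are crowded. Then there is an ordering, at most $C_0=\lceil8(2\Delta+1)/(\gamma\eta^2)\rceil$ moves away, in which every listed triad has the same decision. Its middle participant is not $o$ and sits in at most $\Delta$ listed triads.
\end{lemma}

\begin{proof}
We find a motion of a few participants along the line that preserves all decisions, and stop it just after someone passes $o$.

\emph{Step 1: a direction of motion.} Call a participant \emph{frozen} if he is $o$, shares a triad with $o$, is crowded, or sits in more than $\Delta$ triads. The number of frozen participants is at most
\[
1+\frac{\gamma n}5+\frac{\gamma n}{10}+\frac{3n}{\Delta}\le\frac{\gamma n}2 .
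\]
For each triad with $X_x<X_y<X_z$, define $\lambda\in(0,1)$ by $X_y=\lambda X_x+(1-\lambda)X_z$. Let $L\subseteq\mathbb R^n$ be the space of vectors $u$ that vanish on the frozen participants and satisfy $u_y=\lambda u_x+(1-\lambda)u_z$ for every triad, each with its own $\lambda$. Then $\dim L\ge\gamma n/2$.

The diagonal entries of the orthogonal projection $P$ onto $L$ sum to $\dim L$, so $P_{ii}\ge\gamma/2$ for some $i$. Let $u$ be the $i$th column of $P$ divided by $P_{ii}$. Then $u\in L$, $u_i=1$, and $\|u\|_2^2=1/P_{ii}\le2/\gamma$. In particular $i\ne o$. Negate $u$ if necessary, so that $u_i$ has the sign of $X_o-X_i$.

\emph{Step 2: making the motion sparse.} Call $v$ \emph{fast} if $|u_v|\ge\eta/2$. There are at most $8/(\gamma\eta^2)$ fast participants. They include $i$, and none of them is frozen. Let $K$ consist of the fast participants and everyone who shares a triad with one of them, so that $|K|\le C_0$. Let $\tilde u$ equal $u$ on $K$ and $0$ elsewhere.

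Fix $\varepsilon\in(0,1/n)$, to be chosen in Step 3. For $0\le t\le1$, put
\[
X_o(t)=X_o+\varepsilon,\qquad X_v(t)=X_v+t\tilde u_v\quad(v\ne o).
\]
At $t=0$ this is the given ordering, so the positions are distinct for all but finitely many $t$. Whenever they are distinct, every listed triad keeps its decision:
\begin{itemize}
\item A triad containing $o$ has only frozen members, and their order does not change.
\item A triad with a fast member lies inside $K$ and does not contain $o$. So $X_y(t)=\lambda X_x(t)+(1-\lambda)X_z(t)$, and $y$ stays between $x$ and $z$.
\item In any other triad, each member travels less than $\eta/2$. Two members who start less than $\eta$ apart are both crowded and do not travel at all. So every pair keeps its order.
\end{itemize}

\emph{Step 3: stopping the motion.} A participant $v$ with $\tilde u_v\ne0$ meets $o$ at time $\tau_v=(X_o+\varepsilon-X_v)/\tilde u_v$. For $v\ne w$, the equation $\tau_v=\tau_w$ has one solution $\varepsilon$ if $\tilde u_v\ne\tilde u_w$, and none otherwise. Choose $\varepsilon$ so that all these times are distinct.

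Let $v$ have the smallest positive $\tau_v$. Since $0<\tau_i<1$, we have $\tau_v<1$. Stop slightly after $\tau_v$, at a time when all positions are distinct. Then $v$ has just passed $o$ and is next to him, and nobody else has passed $o$. So $v$ is the new middle participant. He is not frozen, so he sits in at most $\Delta$ triads. The participants outside $K$ keep their relative order, so at most $|K|$ moves produce the new ordering.
\end{proof}

\section{Lemmas for Theorem~\ref{thm:main}}

For a nonempty set $A=\{j_1<\dots<j_p\}\subseteq[s]$ and a node $v$, put $u_1=y_{j_1}$ and $u_t=m(u_{t-1},y_{j_t},v)$ for $2\le t\le p$. Define $\pi_A(v)=u_p$. Computing this node takes fewer than $|A|$ triads.

\begin{lemma}\label{lem:gate}
Let $H$ be a halfspace. If $v\in H$, then $\pi_A(v)\in H$ if and only if $A$ meets $\tr H$. If $v\notin H$, then $\pi_A(v)\in H$ if and only if $A\subseteq\tr H$.
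\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:basic}. If $v\in H$, then $u_t\in H$ exactly when at least one of $u_{t-1},y_{j_t}$ is in $H$. If $v\notin H$, then $u_t\in H$ exactly when both are.
\end{proof}

\begin{lemma}\label{lem:survey}
The halfspaces have $O(s\ell^2)$ distinct traces. The organizer can list those other than $\emptyset$ and $[s]$ with $O(s^3\ell^2)$ triads.
\end{lemma}

\begin{proof}
For $i\le s$, call a partition of $[i]$ into nonempty parts $A,B$ \emph{realized} if $A=[i]\cap\tr H$ for some halfspace $H$.

We count realized partitions by Lomonosov's argument. Suppose that two different parts of the same size $p\le i/2$ share an index. Neither contains the other, and their union has at most $2p-1<i$ elements, so their halfspaces cross. By Lemma~\ref{lem:cuts}(iii), each index lies in at most $\ell$ parts of size $p$. Hence there are at most $\ell i/p$ such parts. Summing over $p$ gives at most $\ell s(1+\ln s)=O(s\ell^2)$ realized partitions of $[i]$.

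To test a partition $A,B$, pick $j\in B$ and compute $u=\pi_A(y_j)$ and $v=\pi_B(u)$, using at most $s$ triads. We claim that the partition is realized if and only if $u\ne v$. If $A=[i]\cap\tr H$, then Lemma~\ref{lem:gate} gives $u\in H$ and then $v\notin H$. Conversely, if $u\ne v$, choose a halfspace $H$ that contains $u$ but not $v$. By Lemma~\ref{lem:gate}, $B$ is disjoint from $\tr H$. Thus $y_j\notin H$, and $u\in H$ forces $A\subseteq\tr H$.

A realized partition of $[i+1]$ either extends a realized partition of $[i]$ in one of two ways, or is $\{[i],\{i+1\}\}$. So $O(s\ell^2)$ tests take us from $i$ to $i+1$. The total cost is $O(s^3\ell^2)$ triads.
\end{proof}

\begin{lemma}\label{lem:conflict}
The graph $\Gamma$ is bipartite and has at most $\ell$ components. Traces $A,B$ in the same component and of the same color satisfy $|A\triangle B|\le8\ell\delta s$.
\end{lemma}

\begin{proof}
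Write $\bar A=[s]\setminus A$, which is a neighbor of $A$ in $\Gamma$. If one of $A\cap B$, $A\cap\bar B$, $\bar A\cap B$, $\bar A\cap\bar B$ is empty, then $A$ and $B$ are at distance at most $3$. So halfspaces cross whenever their traces are at distance at least $4$ or in different components.

By Lemma~\ref{lem:cuts}(iii), there are at most $\ell$ components. Each has diameter less than $4\ell$, since every fourth vertex of a shortest path of length $4\ell$ would give $\ell+1$ pairwise crossing cuts.

If $A$ and $B$ are adjacent, then $|\bar A\triangle B|=s-|A|-|B|\le2\delta s$. By induction, a walk of length $p$ from $A$ to $B$ gives
\[
|A\triangle B|\le2p\delta s\ \text{ if $p$ is even},\qquad
|\bar A\triangle B|\le2p\delta s\ \text{ if $p$ is odd}.
\]
Suppose that a component is not bipartite, and fix a vertex $A$ in it. Some edge joins two vertices at the same distance from $A$, so there is an odd walk of length less than $8\ell$ from $A$ to itself. Then $s=|\bar A\triangle A|\le16\ell\delta s<s$, a contradiction.

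Finally, two traces of the same color in one component are joined by an even walk of length less than $4\ell$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:corners}
For each $\sigma\in\{0,1\}^r$, the corner $v_\sigma$ exists and is unique. Given the traces, the organizer can find it with $O(s^2\ell^2)$ triads.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the heavy halfspaces and, for each $j$, the halfspaces of class $j$ and color $\sigma_j$. It contains one side of every cut, so its members have at most one common node.

The traces of any two members of $\mathcal F$ intersect. If one of the two is heavy, their sizes add up to more than $s$. If both are contested, their traces are nonempty and not adjacent in $\Gamma$.

Start with $v=y_1$. For each distinct trace $A\ne[s]$ of a member of $\mathcal F$, in any order, replace $v$ by $\pi_A(v)$. Fix $H\in\mathcal F$. If $\tr H=[s]$, then $v\in H$ at the start. Otherwise, by Lemma~\ref{lem:gate}, $v\in H$ just after the step with $A=\tr H$. Every later $A$ meets $\tr H$, so $v$ never leaves $H$. The final node is therefore $v_\sigma$. There are $O(s\ell^2)$ steps, each with fewer than $s$ triads.
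\end{proof}

\begin{lemma}\label{lem:irregular}
If the sample is representative, then at most $9\ell^4\delta n$ participants are irregular.
\end{lemma}

\begin{proof}
Let $\mathcal H_j$ be the family of halfspaces of class $j$ and color $1$. By~\eqref{eq:project}, a participant is irregular exactly when, for some $j$, his opinion lies in some but not all members of $\mathcal H_j$. It then lies in $H\setminus H'$ for a member $H$ that is maximal under inclusion and a member $H'$ that is minimal.

Any two members of $\mathcal H_j$ intersect, because their traces have the same color. The same is true of their complements. So two members cross unless one contains the other. By Lemma~\ref{lem:cuts}(iii), $\mathcal H_j$ has at most $\ell$ maximal members and at most $\ell$ minimal members.

For each such pair, Lemma~\ref{lem:conflict} gives $|\tr(H\setminus H')|\le8\ell\delta s$. The set $H\setminus H'$ is an intersection of two halfspaces, so $\mu(H\setminus H')\le8\ell\delta+\delta\le9\ell\delta$. Summing over at most $\ell^2$ pairs in each of at most $\ell$ classes proves the lemma.
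\end{proof}

\section{Proof of Theorem~\ref{thm:tokens}}\label{app:tokens}

\begin{proof}[Proof of (a)]
Picking one token twice and a second token once brings the second token to the location of the first. Call such a round a \emph{transfer}.

Leave one token of each participant at his opinion, and use three of the other tokens as \emph{couriers}. To convene $(x,y,z)$, transfer one courier to each of these nodes and then pick the three couriers. This simulates each triad of Definition~\ref{def:process} in four rounds. At the end, transfer all tokens to $\hat x$ in at most $kn$ rounds. Until then every node holds a token, so the process cannot end early unless $|V|=1$. Theorem~\ref{thm:main} now gives the claim.
\end{proof}

\begin{proof}[Proof of (b)]
The couriers are now the tokens of a changing set $R$ of three participants, initially chosen outside the sample. Every other token is at its owner's opinion. The opinion of anyone outside $R$ can therefore be seated as in (a).

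We \emph{reserve} some participants, meaning that they may not enter $R$. These are the sampled participants and one holder of each decision that may be needed later. The decisions in question are those of the survey and the tally, the latest corner in the Gray code walk, and the projections of irregular participants. If more than $N$ irregular participants are found, we go directly to announcing $a$. Thus only $o(n)$ participants are reserved at any time.

We must check that every decision $z$ has a holder outside $R$ who can be reserved. Suppose that all holders of $z$ are in $R$, and let $i$ be one of them. All three couriers have just moved to $z$, so the token of $i$ is back at his opinion. Remove $i$ from $R$, and replace him by some other unreserved participant. This takes no round.

In the census, seat only participants outside $R$, and stop when everyone whose projection is unknown belongs to $R$. Run the tally for the $n'\ge n-3$ participants whose projections are known, with $h_j=\lfloor n'/2\rfloor+1-n_j$. Then transfer all tokens to $\hat x$. The total is at most $5n+o(n)$ rounds. If all tokens meet before these last transfers, they do so at the opinion of at least $n-3$ participants, which is exact.

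Suppose that the sample is representative. The proof of Theorem~\ref{thm:main} shows that on every cut $\hat x$ takes a side with at least $(n-3)/2$ participants. If this is a minority side, the cut contributes at most $(n+3)/2$ to $D(\hat x)$ and at least $(n-3)/2$ to $D(x^*)$. Otherwise it contributes no more to $D(\hat x)$ than to $D(x^*)$. Summing over the cuts gives the bound.
\end{proof}

\begin{proof}[Proof of (c)]
Fix the organizer's random choices. A round that picks a single token three times does nothing, so the first round with at least two distinct tokens does not depend on the instance. Let $y$ be a participant whose token fills exactly one seat in that round.

Let $\mathcal E$ be the event that $y$ is a leaf of the major center and that the other two seats are filled by leaves of a common center, possibly by the same leaf. Then $\Pr[\mathcal E]\ge\frac14-o(1)$.

On $\mathcal E$, the decision of this round is the repeated leaf or the common center, wherever $y$ is attached. So $y$ loses his token. A leaf is the median of three nodes only if it equals at least two of them, so $y$ never holds a token again.

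Reattaching $y$ to the other center therefore leaves the whole run unchanged. This map is a measure-preserving involution of $\mathcal E$, and it changes the generalized median. Hence $\hat x\ne x^*$ with probability at least $\frac18-o(1)$. In that case $D(\hat x)\ge D(x^*)+1$, and the claim follows from $D(x^*)=(3n-5)/2<2n$.
\end{proof}

\end{document}
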